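# Fundamental Limits of Topology Design in Multi-Access Caching

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work asks which topology minimizes the load of Multi-Access Coded Caching (MACC) when $K$ users each read $\lambda\ge2$ out of $\Lambda$ caches, and each cache holds a fraction $\gamma$ of the library. In known designs, sharing the caches among more users has a price: for fixed $\lambda$, the load grows in proportion to $K/\Lambda$ until it is of order $\gamma^{-2}$. We show that this price can be avoided. We construct topologies with polynomially many users per cache, and a scheme with uncoded placement, whose load is arbitrarily close to $\frac{1-\gamma}{(\lambda-1)\gamma}$. This value depends on neither $K$ nor $\Lambda$, and the coding gain is about $(\lambda-1)K\gamma$ for small $\lambda\gamma$. A converse over all topologies shows that, with many users per cache, this load is optimal up to a factor $1-\lambda\gamma$ under uncoded placement, and up to a further factor $2$ under arbitrary placement. We then prove that no placement delivery array, on any topology, can avoid the above price. Finally, we show that the combinatorial topology is essentially the best one under uncoded placement at the much higher user densities for which it exists.

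## I. Introduction

Coded caching [1] uses the memory of the receivers to serve many different requests with one transmission. When each of $K$ users owns a cache holding a fraction $\gamma$ of the library, the Maddah-Ali and Niesen (MAN) scheme serves $K\gamma+1$ users at a time, and its load stays below $(1-\gamma)/\gamma$ however large $K$ is. If there are at least as many files as users, this scheme is optimal under uncoded placement [2], [3], and it is within a factor of about $2$ of the optimum in general [4].

This bounded load relies on adding a cache for every new user. If the users instead share $\Lambda$ caches, and each reads only one of them, the optimal coding gain under uncoded placement drops to $\Lambda\gamma+1$. The load then grows linearly in $K/\Lambda$ [5].

### A. Multi-Access Coded Caching

The MACC model of [6] lets each user read $\lambda$ caches. Its first and most studied instance is the cyclic topology, where $K=\Lambda$. The scheme in [6] has coding gain $\Lambda\gamma+1$, and later works improved the load or bounded it from below [7]–[9]. Recently, [10] found the optimal delivery for the standard cyclic placement, which is within a factor $2$ of the optimum under uncoded placement. For fixed $\lambda$, small $\gamma$ and large $\Lambda$, these loads are of order $1/\gamma$, with a single user per cache on average.

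Many more users are supported by the combinatorial topology of Muralidhar *et al.* [11], which has one user for each set of $\lambda$ caches. Its coding gain is $\binom{\Lambda\gamma+\lambda}{\lambda}$. Brunero and Elia [12] generalized this topology and proved the scheme optimal under uncoded placement, and [13] obtained improvements with coded placement. The load in [11], [12] tends to $((1-\gamma)/\gamma)^\lambda$ as $\Lambda$ grows. Other topologies come from cross resolvable designs [14] and from $t$-designs and group divisible designs [15], while [16] treats arbitrary topologies by graph coloring.

To our knowledge, for fixed $\lambda$, small $\gamma$ and $\Lambda\gamma\ge1$, all these designs have load

$$
\Omega\left(\min\left\{\frac{K}{\Lambda}\cdot\frac1\gamma,\ \frac1{\gamma^2}\right\}\right). \tag{1}
$$

Brunero and Elia [12] asked which topology gives the largest gains, and whether unknown topologies could outperform the known ones. These questions are the subject of this work.

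### B. Contributions

Our main result is that the load (1) is not fundamental. We construct topologies with $K=\Lambda^{1+\Omega(1)}$ users on which the load is arbitrarily close to

$$
R_0\coloneqq\frac{1-\gamma}{(\lambda-1)\gamma}. \tag{2}
$$

Two caches per user are therefore enough to recover the load of the dedicated-cache network, while the number of caches per user tends to zero. We complement this with a converse that holds for every topology. Together they identify the load of the best topology in this regime, with an asymptotically exact constant as $\lambda\gamma\to0$ under uncoded placement.

We then show that (1) is a true limit for one-shot delivery, which includes every scheme described by a placement delivery array (PDA) [17]. The improvement over this class, of order $1/\gamma$, thus requires a different kind of delivery. Lastly, we answer the question in [12] of whether the combinatorial topology is the best one under the MAN placement: it is, whenever it exists.

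The scheme draws on several earlier ideas. Euclidean geometry was used to build Ruzsa–Szemerédi graphs in [18], and these were applied to one-shot caching in [19]. Lifts of graphs of large girth were embedded in the Hamming cube in [20], [21]. Cancellation along paths is familiar from cycle codes in index coding [22], [23]. Our last multicasting step is that of [24] and [11]. The new ingredient is a Gaussian coupling, by which a negligible amount of memory lets each packet be delivered as if the topology had no cycles.

### C. Paper Outline

Section II gives the system model and Section III states the results. Section IV contains the topology and the scheme, and Section V contains the converse. Sections VI and VII treat one-shot delivery and the combinatorial topology. Section VIII concludes, and the appendices prove two lemmas.

### D. Notation

We write $[n]=\{1,\dots,n\}$, and $\oplus$ is the bitwise XOR. Sets are in calligraphic type. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the Euclidean norm and inner product. We use the standard bound $\mathbb P(|G|>x)\le e^{-x^2/2}$ for a standard Gaussian $G$ and $x\ge0$.

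## II. System Model

A server holds $N\ge K$ independent, uniformly distributed files $W_1,\dots,W_N$ of $B$ bits each, and reaches $K$ users over an error-free broadcast link. There are $\Lambda$ caches of $MB$ bits each, and $\gamma\coloneqq M/N$. Every user reads $\lambda$ caches at no cost, where $2\le\lambda\le\Lambda$.

### A. Description of Connectivity

A *connectivity*, or topology, is a list $b=(\mathcal U_1,\dots,\mathcal U_K)$ of $\lambda$-subsets of $[\Lambda]$, where $\mathcal U_k$ is the set of caches read by user $k$. We denote the set of all such connectivities by $\mathcal B_\lambda$. A connectivity is *$\lambda$-partite* if the caches can be split into $\lambda$ groups so that each user reads one cache from each group.

A *cycle* consists of $j\ge2$ distinct caches $\ell_1,\dots,\ell_j$ and $j$ distinct users $k_1,\dots,k_j$ such that $\{\ell_i,\ell_{i+1}\}\subseteq\mathcal U_{k_i}$ for all $i$, where $\ell_{j+1}=\ell_1$. A set $\mathcal V$ of caches is *cycle-free* if no cycle is formed by users with $\mathcal U_k\subseteq\mathcal V$.

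### B. Worst-Case Load and Best Topology

In the placement phase, which knows $b$ but not the requests, cache $\ell$ stores a function $Z_\ell$ of the library. The placement is *uncoded* if each $Z_\ell$ is a subset of the library bits. In the delivery phase, user $k$ requests file $W_{d_k}$ and the server broadcasts at most $RB$ bits. Each user must recover its file from the broadcast and its caches.

Let $R^\star_b$ be the infimum of the loads $R$ that can be guaranteed for all requests, over all schemes and file sizes. Let $R^\star_{b,\mathrm u}$ be the same infimum under uncoded placement. The loads of the best topology are

$$
R^\star_{\mathrm{best}}\coloneqq\min_{b\in\mathcal B_\lambda}R^\star_b,\qquad
R^\star_{\mathrm{best},\mathrm u}\coloneqq\min_{b\in\mathcal B_\lambda}R^\star_{b,\mathrm u}.
$$

Under uncoded placement, a delivery is *one-shot* if every transmitted bit is the XOR of bits intended for distinct users, each of these users can read all the other terms from its caches, and every missing bit is obtained in this way. PDA schemes are of this kind.

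## III. Main Results

### A. Topologies Whose Load Does Not Grow with the Number of Users

**Theorem 1.** *Let $0<\gamma\le1/\lambda$ and $0<\varepsilon\le\ln(1/\gamma)$, and define*

$$
\alpha\coloneqq 10^{-10}\left(\frac{\varepsilon}{\ln\frac{1}{\gamma\min\{\varepsilon,1\}}}\right)^2 .
$$

*If $K\le\Lambda^{1+\alpha}/(8\lambda^2)$, then there is a $\lambda$-partite connectivity $b\in\mathcal B_\lambda$ such that*

$$
R^\star_{b,\mathrm u}\le e^{\varepsilon}R_0=e^\varepsilon\,\frac{1-\gamma}{(\lambda-1)\gamma}.
$$

*Proof.* The topology and the scheme are given in Section IV. ∎

The numerical constants have not been optimized. The next result applies to every topology.

**Theorem 2.** *Let $0<\gamma\le1/\lambda$ and $D\coloneqq\lceil\lambda K/\Lambda\rceil$. Then*

$$
R^\star_{\mathrm{best},\mathrm u}\ge(1-\lambda\gamma)R_0\,\frac{D}{D+R_0}. \tag{3}
$$

*If $D\ge2R_0$, then under arbitrary placement*

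$$
R^\star_{\mathrm{best}}\ge\frac12(1-\lambda\gamma)R_0-\frac{R_0^2}{N}. \tag{4}
$$

*Proof.* See Section V. ∎

**Corollary 2.1.** *Fix $\lambda$ and $0<\gamma<1/\lambda$. Let $\Lambda\to\infty$ with $K/\Lambda\to\infty$ and $K=\Lambda^{1+o(1)}$. Then*

$$
(1-\lambda\gamma)R_0\le\liminf R^\star_{\mathrm{best},\mathrm u}\le\limsup R^\star_{\mathrm{best},\mathrm u}\le\min\{1,\,6(1-\lambda\gamma)\}\,R_0 .
$$

*The same holds for $R^\star_{\mathrm{best}}$ with the lower bound halved.*

*Proof.* The lower bounds follow from Theorem 2, since $D$ and $N$ tend to infinity. Theorem 1 applies eventually for each fixed $\varepsilon$, which gives the upper bound $R_0$. This proves the claim for $\gamma\le1/(2\lambda)$.

For larger $\gamma$, use the topology of Theorem 1 for memory ratio $1/(2\lambda)$. Since it is $\lambda$-partite, it has load zero at ratio $1/\lambda$: the $i$-th group of caches stores the $i$-th of $\lambda$ equal pieces of each file. Memory sharing gives a limiting load of at most $2(1-\lambda\gamma)\frac{2\lambda-1}{\lambda-1}\le6(1-\lambda\gamma)$. Finally, $R_0\ge1$. ∎

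**Remark 1.** Giving each user a private cache of $\lambda M$ files yields a MAN load that tends to $(1-\lambda\gamma)/(\lambda\gamma)$. For small $\lambda\gamma$, Theorem 1 comes within a factor of about $\lambda/(\lambda-1)$ of this load, with a total memory of $\Lambda M$ files in place of $\lambda KM$.

### B. Limits of One-Shot Delivery

**Theorem 3.** *On every connectivity $b\in\mathcal B_\lambda$, every scheme with uncoded placement and one-shot delivery has load*

$$
R\ge\frac{(\frac12-\lambda\gamma)K}{1+4\Lambda\gamma+16\lambda^3K\gamma^2}.
$$

*Proof.* See Section VI. ∎

**Remark 2.** Take $\gamma\le1/(4\lambda)$, $\Lambda\ge1/\gamma$ and $K=\lceil\Lambda/\gamma\rceil$. Then Theorem 3 gives $R\ge1/(68\lambda^3\gamma^2)$ on every topology, whereas Theorem 1 gives a load below $2/\gamma$ once $\Lambda$ is large.

A separation already occurs when $\Lambda$ is polynomial in $1/\gamma$. Fix $\delta\in(0,1)$, let $\gamma\le e^{-1/\delta}$, and choose $\varepsilon=\delta\ln(1/\gamma)$. Then $\alpha=10^{-10}\delta^2$ does not depend on $\gamma$. The load is at most $\gamma^{-1-\delta}$ as soon as $\Lambda^\alpha\ge16\lambda^2/\gamma$.

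### C. The Combinatorial Topology

Let $t\coloneqq\Lambda\gamma$ be an integer, and suppose that $\binom\Lambda\lambda$ divides $K$. The combinatorial topology, which assigns equally many users to each $\lambda$-set of caches, has optimal load

$$
R^\star_{\mathrm{comb}}=\frac{K}{\binom\Lambda\lambda}\cdot\frac{\binom{\Lambda}{t+\lambda}}{\binom\Lambda t}
$$

under uncoded placement [12, Theorem 1]. It is achieved with the MAN placement, which splits each file equally among the $t$-subsets of caches.

**Theorem 4.** *In this setting, under the MAN placement, every connectivity in $\mathcal B_\lambda$ has load at least $R^\star_{\mathrm{comb}}$. Moreover, if $\lambda\gamma<1$, then*

$$
R^\star_{\mathrm{best},\mathrm u}\ge(1-\lambda\gamma)^{\lambda+1}R^\star_{\mathrm{comb}}.
$$

*Proof.* See Section VII. ∎

## IV. Achievability Proof of Theorem 1

The delivery has two layers. The outer layer conveys to each cache $\ell$ a message of about $1/(\lambda-1)$ files, which every user of that cache can decode. This is a single-access problem with one message per cache, and it costs about $R_0$. The inner layer designs the messages so that each user recovers its file from the differences between its $\lambda$ messages. This would be easy in a topology without cycles, but such a topology has fewer users than caches. We therefore spend a small part of the memory on cutting the cycles, in a different place for each packet.

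Throughout this section we set

$$
\varepsilon'=\min\{\varepsilon,1\},\quad \beta=\frac{\varepsilon'\gamma^3}{16},\quad \xi=\sqrt{2\ln\frac1\beta},\quad \Delta=\frac\varepsilon2,\quad L=\left\lceil\frac{9248\,\xi^4}{\Delta^2}\right\rceil .
$$

Since $\gamma\le1/2$, we have $\Delta\le\xi^2\le14\ln\frac1{\varepsilon'\gamma}$. Hence $L\le10^4\xi^4/\Delta^2$ and $1/(150L)\ge\alpha$.

### A. Construction of the Topology

We need a topology in which the caches of each user are close together while every cycle is spread out.

**Lemma 1.** *For all integers $\lambda\ge2$, $D_0\ge1$ and $L\ge2$, there is a $\lambda$-partite connectivity with $\Lambda_0\le(\lambda D_0)^{150L}$ caches and at least $\Lambda_0D_0/(2\lambda)$ users, together with unit vectors $\boldsymbol v_\ell\in\mathbb R^m$, one per cache, such that:*

- *(P1) two users share at most one cache;*
- *(P2) $\|\boldsymbol v_\ell-\boldsymbol v_{\ell'}\|\le\sqrt{8/L}$ whenever $\ell$ and $\ell'$ serve a common user;*
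- *(P3) every cycle contains two caches with $\|\boldsymbol v_\ell-\boldsymbol v_{\ell'}\|\ge1$.*

*Proof.* See Appendix A. ∎

Let $D_0=\lfloor\Lambda^{1/(150L)}/\lambda\rfloor$. If $D_0\ge1$, then $\Lambda_0\le\Lambda$, and we take $\lfloor\Lambda/\Lambda_0\rfloor$ disjoint copies of this connectivity with the same vectors. They contain at least

$$
\frac{\Lambda D_0}{4\lambda}\ge\frac{\Lambda^{1+\alpha}}{8\lambda^2}\ge K
$$

users. We keep $K$ of them and give arbitrary unit vectors to the remaining caches. If $D_0=0$, then $K\le\Lambda/(8\lambda)$, so we give the users disjoint sets of caches and take all vectors equal. In both cases (P1)–(P3) hold, and they are all that the scheme uses.

Put $\boldsymbol x_\ell=17\xi\,\boldsymbol v_\ell$. Since $9248=8\cdot34^2$, we obtain

$$
\|\boldsymbol x_\ell-\boldsymbol x_{\ell'}\|\le\frac{\Delta}{2\xi}\qquad\text{for all }k\text{ and all }\ell,\ell'\in\mathcal U_k, \tag{5}
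$$

and every set of caches whose points $\boldsymbol x_\ell$ have diameter less than $17\xi$ is cycle-free. For each user $k$ we also fix a reference cache $a_k\in\mathcal U_k$.

### B. Labels and Clusters

Each packet will carry a *label* $\mathcal T$, a set of caches that store it in full. It will be delivered within a *cluster* $\mathcal H$ of caches. The next lemma matches labels to clusters. Neither the distribution of the labels nor the weights of the clusters depend on the user.

**Lemma 2.** *There exist a probability distribution $\mu$ on the sets $\mathcal T\subseteq[\Lambda]$, finite weights $\nu(\mathcal H)\ge0$ on the nonempty sets $\mathcal H\subseteq[\Lambda]$, and for each user $k$ a probability distribution $\pi_k$ on the pairs $(\mathcal H,\mathcal T)$, with the following properties.*

1. *For each cache $\ell$, we have $\sum_{\mathcal T\ni\ell}\mu(\mathcal T)\le\beta$ and $\sum_{\mathcal H\ni\ell}\nu(\mathcal H)=e^\Delta$.*
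2. *We have $\sum_{\mathcal H}\pi_k(\mathcal H,\mathcal T)=\mu(\mathcal T)$ and $\sum_{\mathcal T}\pi_k(\mathcal H,\mathcal T)\le\nu(\mathcal H)$.*
3. *With $\pi_k$-probability at least $1-\lambda\beta$, either $\mathcal T\cap\mathcal U_k\ne\emptyset$, or $\mathcal U_k\subseteq\mathcal H$ and $\mathcal H\setminus\mathcal T$ is cycle-free.*

*Proof.* Let $\boldsymbol u$ be a standard Gaussian vector in $\mathbb R^m$, and let $\mu$ be the law of

$$
\mathcal T(\boldsymbol u)=\{\ell:|\langle\boldsymbol u,\boldsymbol x_\ell\rangle|>17\xi^2\}.
$$

Since $\|\boldsymbol x_\ell\|=17\xi$, each cache lies in this set with probability at most $e^{-\xi^2/2}=\beta$.

The clusters are Euclidean balls. For $(\boldsymbol z,\theta)\in\mathbb R^m\times\mathbb R$, let

$$
\mathcal H(\boldsymbol z,\theta)=\{\ell:\|\boldsymbol x_\ell-\boldsymbol z\|^2\le2\theta\}.
$$

Let $\nu(\mathcal H)$ be the integral of

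$$
(2\pi)^{-m/2}e^{\Delta-\theta} \tag{6}
$$

over the pairs $(\boldsymbol z,\theta)$ that give $\mathcal H$. Integrating first over $\theta$, we get

$$
\sum_{\mathcal H\ni\ell}\nu(\mathcal H)=e^\Delta\int(2\pi)^{-m/2}e^{-\|\boldsymbol x_\ell-\boldsymbol z\|^2/2}\,d\boldsymbol z=e^\Delta .
$$

This proves property 1.

Fix a user $k$ and write $a=a_k$. Let $\eta$ be exponential with mean $1$ and independent of $\boldsymbol u$, and set

$$
\boldsymbol z=\boldsymbol x_a-\boldsymbol u,\qquad\theta=\tfrac12\|\boldsymbol u\|^2+\Delta+\eta .
$$

Let $\pi_k$ be the law of $(\mathcal H(\boldsymbol z,\theta),\mathcal T(\boldsymbol u))$. The cluster always contains $a$, so it is nonempty. This change of variables has unit Jacobian. On its support, the density of $(\boldsymbol z,\theta)$ is therefore $(2\pi)^{-m/2}e^{-\|\boldsymbol u\|^2/2-\eta}$, which equals (6). Property 2 follows.

For property 3, expanding the square shows that $\ell\in\mathcal H$ if and only if

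$$
\|\boldsymbol x_\ell-\boldsymbol x_a\|^2+2\langle\boldsymbol u,\boldsymbol x_\ell-\boldsymbol x_a\rangle\le2\Delta+2\eta . \tag{7}
$$

Consider the event that $\eta\le\xi^2$ and that $\langle\boldsymbol u,\boldsymbol x_\ell-\boldsymbol x_a\rangle\le\Delta/2$ for all $\ell\in\mathcal U_k\setminus\{a\}$. By (5), it fails with probability at most $e^{-\xi^2}+(\lambda-1)\beta\le\lambda\beta$. Assume that it holds.

For $\ell\in\mathcal U_k$, the left side of (7) is at most $\Delta^2/(4\xi^2)+\Delta\le2\Delta$. Hence $\mathcal U_k\subseteq\mathcal H$.

Now suppose that $\mathcal T\cap\mathcal U_k=\emptyset$, and let $\ell\in\mathcal H\setminus\mathcal T$. Neither $a$ nor $\ell$ is in $\mathcal T$, so $|\langle\boldsymbol u,\boldsymbol x_\ell-\boldsymbol x_a\rangle|\le34\xi^2$. Then (7) gives

$$
\|\boldsymbol x_\ell-\boldsymbol x_a\|^2\le2\Delta+2\eta+68\xi^2\le72\xi^2 .
$$

Thus $\mathcal H\setminus\mathcal T$ has diameter at most $\sqrt{288}\,\xi<17\xi$, and it is cycle-free. ∎

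### C. Description of the General Scheme

#### 1) Placement Phase

Split each file into $P$ packets of equal length. For each nonempty $\mathcal T$, give the label $\mathcal T$ to $\lfloor P\mu(\mathcal T)\rfloor$ packets, and give the label $\emptyset$ to the rest.

Fix a rational number $q\in[\gamma-2\beta,\gamma-\beta]$. Split each packet $w$ into parts $w_{\mathcal S}$, indexed by $\mathcal S\subseteq[\Lambda]$, of relative size $q^{|\mathcal S|}(1-q)^{\Lambda-|\mathcal S|}$. We choose $B$ so that all these sizes are integers.

Cache $\ell$ stores part $\mathcal S$ of a packet with label $\mathcal T$ if and only if $\ell\in\mathcal S\cup\mathcal T$. This placement is uncoded, and each cache holds a fraction at most $q+\beta\le\gamma$ of each file.

#### 2) Delivery Phase

*Assigning packets to clusters.* Call $(\mathcal H,\mathcal T)$ *useful* for user $k$ if $\mathcal U_k\subseteq\mathcal H\setminus\mathcal T$ and $\mathcal H\setminus\mathcal T$ is cycle-free. For each useful pair, assign to $\mathcal H$ a batch of $\lfloor P\pi_k(\mathcal H,\mathcal T)\rfloor$ packets of $W_{d_k}$ with label $\mathcal T$. By property 2, the batches of a user can be chosen disjoint, and each user assigns at most $P\nu(\mathcal H)$ packets to $\mathcal H$.

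A packet of $W_{d_k}$ is *left over* if it is unassigned and its label is disjoint from $\mathcal U_k$. By property 3, each user has at most $\lambda\beta P+O(1)$ such packets. Here and below, $O(1)$ is a rounding term that does not depend on $P$.

*Forming the messages.* Cluster $\mathcal H$ runs $\lceil P\nu(\mathcal H)/(\lambda-1)\rceil$ rounds. A round has one slot $(k,\ell)$ for each user with $\mathcal U_k\subseteq\mathcal H$ and each $\ell\in\mathcal U_k\setminus\{a_k\}$. Each user thus has enough slots to place all the packets it assigned to $\mathcal H$, one per slot.

Consider one round, and let slot $(k,\ell)$ hold the packet $w_{k,\ell}$ with label $\mathcal T$. Let $\mathcal C_{k,\ell}$ consist of $\ell$ and all caches reachable from $\ell$ through users $j\ne k$ with $\mathcal U_j\subseteq\mathcal H\setminus\mathcal T$. This set has two properties.

- (C1) $\mathcal C_{k,\ell}\cap\mathcal U_k=\{\ell\}$. Otherwise, a shortest path from $\ell$ to another cache of $\mathcal U_k$, closed by user $k$, would be a cycle in $\mathcal H\setminus\mathcal T$.
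- (C2) If $j\ne k$ and $\mathcal U_j\subseteq\mathcal H\setminus\mathcal T$, then $\mathcal U_j$ is either contained in $\mathcal C_{k,\ell}$ or disjoint from it.

The message of this round for cache $i\in\mathcal H$ is the packet

$$
y_i=\bigoplus_{(k,\ell):\ i\in\mathcal C_{k,\ell}}w_{k,\ell},
$$

where the sum is over the occupied slots.

Let $(j,i)$ be an occupied slot, and consider $y_i\oplus y_{a_j}$. The term $w_{k,\ell}$ appears in it exactly when $\mathcal C_{k,\ell}$ contains one of $i$ and $a_j$ but not the other. For $k=j$, property (C1) shows that this happens only for $\ell=i$. For $k\ne j$, property (C2) shows that it can happen only if the label of $w_{k,\ell}$ meets $\mathcal U_j$. Therefore

$$
y_i\oplus y_{a_j}=w_{j,i}\oplus(\text{packets stored in full in the caches of user }j). \tag{8}
$$

A user that knows the messages of its own caches thus recovers all its assigned packets. By property 1, the number of messages for each cache, over all clusters and rounds, is at most $Pe^\Delta/(\lambda-1)+O(1)$.

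**Example 1.** Let $\mathcal H=[4]$, with users $\{1,2\}$, $\{2,3\}$, $\{3,4\}$ and $\{4,1\}$. Suppose that user $\{1,2\}$ has reference cache $1$ and wants a packet $w$ with label $\{4\}$. The label cuts the cycle, and $w$ is added to $y_2$ and $y_3$. It is visible in $y_1\oplus y_2$, cancels in $y_2\oplus y_3$, and is absent from $y_4\oplus y_1$. It appears in $y_3\oplus y_4$, but user $\{3,4\}$ reads it from cache $4$.

*Transmitting the messages.* We use the following form of the multicasting in [24], [11].

**Lemma 3.** *Let $s\ge1$. Suppose that each set $\mathcal G$ in a family of distinct $s$-sets of caches is given a packet $y_{\mathcal G}$ that is a XOR of library packets. Then a broadcast of at most $((1-q)/q)^s$ packet lengths lets every user that reads the caches in $\mathcal G$ recover $y_{\mathcal G}$, simultaneously for all $\mathcal G$.*

*Proof.* By linearity, part $\mathcal S$ of any $y_{\mathcal G}$ can be computed from any cache in $\mathcal S$. For each $\mathcal S\subseteq[\Lambda]$ containing a member of the family, send

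$$
\bigoplus_{\mathcal G\subseteq\mathcal S}y_{\mathcal G,\mathcal S\setminus\mathcal G}.
$$

Its terms have the common relative size $q^{|\mathcal S|-s}(1-q)^{\Lambda-|\mathcal S|+s}$, and these sizes sum to at most $((1-q)/q)^s$. If $\mathcal G'\ne\mathcal G$ are both in $\mathcal S$, then $\mathcal S\setminus\mathcal G'$ meets $\mathcal G$. A user of $\mathcal G$ therefore cancels all other terms and obtains every part of $y_{\mathcal G}$ whose index is disjoint from $\mathcal G$. It computes the remaining parts from its caches. ∎

The server applies Lemma 3 repeatedly with $s=1$, each time sending the next message of every cache. For the leftover packets, it picks two caches of each user. These pairs are distinct by (P1), so it applies Lemma 3 repeatedly with $s=2$, each time sending the next leftover packet of every user.

Every packet of $W_{d_k}$ is now either read from a cache, decoded through (8), or received as a leftover.

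### D. Performance Calculation

Letting $P\to\infty$, we obtain

$$
R^\star_{b,\mathrm u}\le\frac{e^\Delta}{\lambda-1}\cdot\frac{1-q}{q}+\lambda\beta\left(\frac{1-q}q\right)^2
=\frac{1-q}{(\lambda-1)q}\left(e^\Delta+\lambda(\lambda-1)\beta\,\frac{1-q}q\right).
$$

Since $\lambda\le1/\gamma$ and $q\ge\gamma/2$, the last term in parentheses is at most $2\beta/\gamma^3=\varepsilon'/8$. Moreover, $q\ge\gamma(1-\varepsilon'/32)$ and $1-q\le(1-\gamma)(1+\varepsilon'/32)$, so

$$
\frac{1-q}{q}\le e^{3\varepsilon'/32}\,\frac{1-\gamma}\gamma .
$$

The load is thus at most $e^{3\varepsilon/32+\varepsilon/2+\varepsilon/8}R_0\le e^\varepsilon R_0$, which proves Theorem 1. ∎

## V. Converse Proof of Theorem 2

For an uncoded placement, let $\mathcal T$ now denote the set of caches that store a uniformly random bit of the library. Then $\mathbb P(\ell\in\mathcal T)\le\gamma$ for every cache $\ell$. We use the following known bounds [2]–[4].

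**Lemma 4.** *Let $k_1,\dots,k_s$ be distinct users, and let $\mathcal V_j=\mathcal U_{k_1}\cup\dots\cup\mathcal U_{k_j}$. Every scheme satisfies*

$$
R\ge\sum_{j=1}^s\left(1-\frac{|\mathcal V_j|M}{N-j+1}\right). \tag{9}
$$

*Under uncoded placement, it also satisfies*

$$
R\ge\sum_{j=1}^s\mathbb P(\mathcal T\cap\mathcal V_j=\emptyset). \tag{10}
$$

*Proof.* See Appendix B. ∎

In any connectivity, some cache $a$ serves at least $D$ users. We fix $D$ of them.

### A. Uncoded Placement

Let $r(\mathcal T)$ be the number of these users whose caches meet $\mathcal T$. Order the $D$ users uniformly at random. For a fixed $\mathcal T$, the expected number of users before the first one that meets $\mathcal T$ is $\frac{D+1}{r(\mathcal T)+1}-1$. This also holds when $r(\mathcal T)=0$, in which case all $D$ users are counted.

Put $p=\mathbb P(a\notin\mathcal T)\ge1-\gamma$ and $A=D(\lambda-1)\gamma$. Each of the users has $\lambda-1$ caches other than $a$, so $\mathbb E[r(\mathcal T)\mid a\notin\mathcal T]\le A/p$. Averaging (10) over the order and applying Jensen's inequality gives

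$$
R\ge p\left(\frac{D+1}{A/p+1}-1\right)=\frac{p}{A+p}\,(Dp-A).
$$

Both factors are nonnegative and increasing for $p\ge1-\gamma$. Substituting $p=1-\gamma$ yields (3).

### B. Arbitrary Placement

Apply (9) to $s=\lfloor R_0\rfloor$ of the users. For $j\le s$,

$$
|\mathcal V_j|\gamma\le(1+j(\lambda-1))\gamma=\gamma+(1-\gamma)\frac j{R_0}\le1 .
$$

Since $\frac N{N-j+1}=1+\frac{j-1}{N-j+1}$, it follows that

$$
R\ge(1-\gamma)\sum_{j=1}^s\left(1-\frac j{R_0}\right)-\frac{s(s-1)}{2(N-s+1)} .
$$

The sum is at least $(R_0-1)/2$, because this inequality is equivalent to $(R_0-s)^2\le R_0-s$. The last term is at most $R_0^2/N$, because $N\ge D\ge2R_0$. Finally, $(1-\gamma)(R_0-1)=(1-\lambda\gamma)R_0$, which gives (4). ∎

## VI. Proof of Theorem 3

We may assume that $\gamma>0$, since the case $\gamma=0$ is trivial. We show that one transmission can carry only a limited number of bits with typical storage sets.

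Let $\deg(\ell)$ be the number of users of cache $\ell$, and let $r_\ell(\mathcal T)$ be the number of them whose caches meet $\mathcal T\setminus\{\ell\}$. Define

$$
h(\ell)=1+4\lambda^2\gamma\deg(\ell),\qquad g=4\gamma\sum_\ell h(\ell)=4\Lambda\gamma+16\lambda^3K\gamma^2 .
$$

A bit with storage set $\mathcal T$ is *typical for user $k$* if

1. $\mathcal T\cap\mathcal U_k=\emptyset$;
2. $r_\ell(\mathcal T)\le h(\ell)-1$ for all $\ell\in\mathcal U_k$;
3. $\sum_{\ell\in\mathcal T}h(\ell)\le g$.

For a random library bit, the first condition fails with probability at most $\lambda\gamma$. Since $\mathbb E[r_\ell(\mathcal T)]\le(\lambda-1)\gamma\deg(\ell)$, Markov's inequality and a union bound show that the second fails with probability at most $1/4$. The third fails with probability at most $1/4$, again by Markov's inequality. Averaging over distinct requests, we find requests for which at least $(\frac12-\lambda\gamma)KB$ typical bits must be delivered.

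Consider one transmitted bit. Let $\mathcal K$ be the set of users that obtain a typical bit from it, and let $\mathcal T_k$ be the storage set of the bit obtained by user $k$. Each user in $\mathcal K\setminus\{k\}$ must read a cache in $\mathcal T_k$.

If $k\in\mathcal K$ reads cache $\ell$, then $\ell\notin\mathcal T_k$. Every other user in $\mathcal K$ that reads $\ell$ is then counted by $r_\ell(\mathcal T_k)$. Hence at most $h(\ell)$ users in $\mathcal K$ read any given cache $\ell$. Fixing one $k\in\mathcal K$, we conclude that

$$
|\mathcal K|\le1+\sum_{\ell\in\mathcal T_k}h(\ell)\le1+g .
$$

Therefore $RB(1+g)\ge(\frac12-\lambda\gamma)KB$. ∎

## VII. Proof of Theorem 4

We apply the permutation argument of [12] to an arbitrary connectivity. Order the caches uniformly at random, and order the users by the position of their last cache.

If all caches of user $k$ precede all caches of $\mathcal T$, then $\mathcal T$ is disjoint from the caches of $k$ and of all earlier users. For fixed $\mathcal T$ disjoint from $\mathcal U_k$, this happens with probability $f(|\mathcal T|)$, where

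$$
f(x)=\frac{\lambda!}{(x+1)\cdots(x+\lambda)} .
$$

Averaging (10) gives

$$
R\ge\sum_{k=1}^K\mathbb E\big[\mathbf 1\{\mathcal T\cap\mathcal U_k=\emptyset\}\,f(|\mathcal T|)\big]. \tag{11}
$$

Under the MAN placement, $\mathcal T$ is a uniform $t$-set. The right side of (11) is then $Kf(t)\binom{\Lambda-\lambda}t/\binom\Lambda t$, which equals $R^\star_{\mathrm{comb}}$. This proves the first claim and also shows that $R^\star_{\mathrm{comb}}\le Kf(t)$.

For a general uncoded placement, let $p_k=\mathbb P(\mathcal T\cap\mathcal U_k=\emptyset)\ge1-\lambda\gamma$. The function $f$ is convex and decreasing on $[0,\infty)$, and $\mathbb E|\mathcal T|\le t$. By Jensen's inequality, the $k$-th term of (11) is at least

$$
p_kf(t/p_k)\ge p_k^{\lambda+1}f(t)\ge(1-\lambda\gamma)^{\lambda+1}f(t).
$$

Summing over $k$ proves the second claim. ∎

## VIII. Conclusions

We characterized the best multi-access topology at two ends of the range of user densities. When $K$ is a multiple of $\binom\Lambda\lambda$, the combinatorial topology is essentially optimal under uncoded placement. When $K$ lies between a large multiple of $\Lambda$ and $\Lambda^{1+\alpha}$, the best load is of order $1/(\lambda\gamma)$ for $\lambda\gamma$ bounded away from $1$, and one-shot delivery cannot attain it. The number of caches therefore does not limit the coding gain in the way that earlier designs suggested.

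Three limitations remain.

- *Size of the construction.* The exponent $\alpha$ is very small and the subpacketization is very large. Theorem 1 establishes what is possible, and it does not yet give a practical design.
- *Intermediate densities.* We have not determined the best load for $K$ between $\Lambda^{1+\alpha}$ and $\Lambda^\lambda$, nor the largest $K$ that allows a load of order $1/\gamma$.
- *Exact constants.* Our bounds differ by the factor $1-\lambda\gamma$ under uncoded placement. The further factor $2$ under arbitrary placement comes from the same argument as the factor $2$ for dedicated caches in [4].

## Appendix A: Proof of Lemma 1

*A base connectivity without short cycles.* We use a greedy argument in the spirit of [25]. Take $\lambda$ groups of $n_0=2(\lambda D_0)^L$ caches. Consider the $\lambda$-partite connectivities on these groups in which each cache serves at most $D_0$ users and each cycle has more than $L$ users. Choose one with the largest number of users.

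It has at least $n_0D_0/2$ users. Otherwise, more than $n_0/2$ caches in each group serve fewer than $D_0$ users. At most $(\lambda D_0)^{L-1}$ caches can be reached from a given cache through at most $L-1$ users, and $(\lambda-1)(\lambda D_0)^{L-1}<n_0/2$. We can therefore pick one such cache from each group so that any path between two of them has at least $L$ users. Adding a user on these caches contradicts maximality.

*A random lift.* Let $m=L\lceil211\ln(\lambda D_0)\rceil$. For each base user $k$ and each $\ell\in\mathcal U_k$, independently, let $\boldsymbol s_{k,\ell}\in\mathbb F_2^m$ be the sum of $m/L$ independent, uniformly chosen standard basis vectors. Its Hamming weight is at most $m/L$.

The lifted connectivity has a cache $(\ell,\boldsymbol\omega)$ for each base cache $\ell$ and each $\boldsymbol\omega\in\mathbb F_2^m$. It has a user $(k,\boldsymbol\omega)$ for each base user $k$ and each $\boldsymbol\omega$, and this user reads the caches

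$$
\{(\ell,\boldsymbol\omega+\boldsymbol s_{k,\ell}):\ell\in\mathcal U_k\}.
$$

The lift is $\lambda$-partite. Since $2^m\le(\lambda D_0)^{148L}$, it has $\Lambda_0=\lambda n_02^m\le(\lambda D_0)^{150L}$ caches. It has at least $2^mn_0D_0/2=\Lambda_0D_0/(2\lambda)$ users.

Give cache $(\ell,\boldsymbol\omega)$ the unit vector with coordinates $(-1)^{\omega_i}/\sqrt m$. Hamming distance $h$ then corresponds to Euclidean distance $2\sqrt{h/m}$. Two caches of one user are at Hamming distance at most $2m/L$, which gives (P2).

*Long paths move far.* Consider a base path $\ell_0,k_1,\ell_1,\dots,k_L,\ell_L$ with distinct caches and distinct users. Its displacement

$$
\sum_{i=1}^L(\boldsymbol s_{k_i,\ell_{i-1}}+\boldsymbol s_{k_i,\ell_i})
$$

is a sum of $2m$ independent random basis vectors. Its expected weight is $\frac m2(1-(1-2/m)^{2m})>0.49m$. Changing one basis vector changes the weight by at most $2$. By McDiarmid's inequality [26], the weight is below $m/4$ with probability at most

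$$
\exp\left(-\frac{(0.24m)^2}{4m}\right)\le e^{-m/70}<(\lambda D_0)^{-3L}.
$$

There are at most $\lambda n_0(\lambda D_0)^L\le(\lambda D_0)^{3L}$ such paths. We can thus fix the shifts so that every displacement has weight at least $m/4$.

*Cycles of the lift.* Distinct caches of a lifted user lie over distinct base caches, and distinct lifts of a base user share no cache. A cycle of the lift therefore projects to a closed walk in the bipartite user-cache graph of the base that never immediately reverses a step. That graph has girth greater than $2L$.

It follows that the cycle has more than $L$ users, which gives (P1). It also follows that its first $L$ users project to a path as above. The two end caches of this segment are at Hamming distance at least $m/4$, and hence at Euclidean distance at least $1$. This gives (P3). ∎

## Appendix B: Proof of Lemma 4

Fix distinct requests and let $X$ be the broadcast. Write $F_j$ for the file requested by user $k_j$, and $Z_{\mathcal V}$ for the contents of the caches in $\mathcal V$. Since $X$ and $Z_{\mathcal V_j}$ determine $F_j$,

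$$
\begin{aligned}
H(X\mid Z_{\mathcal V_{j-1}},F_1,\dots,F_{j-1})&\ge H(X\mid Z_{\mathcal V_j},F_1,\dots,F_{j-1})\\
&=H(F_j\mid Z_{\mathcal V_j},F_1,\dots,F_{j-1})+H(X\mid Z_{\mathcal V_j},F_1,\dots,F_j),
\end{aligned}
$$

where $\mathcal V_0=\emptyset$. Summing over $j$ gives

$$
RB\ge\sum_{j=1}^sH(F_j\mid Z_{\mathcal V_j},F_1,\dots,F_{j-1}).
$$

Now average over all distinct requests. Under uncoded placement, the $j$-th term is the number of bits of $F_j$ that are not stored in $\mathcal V_j$, which gives (10).

In general, the $j$-th term equals $B-I(F_j;Z_{\mathcal V_j}\mid F_1,\dots,F_{j-1})$. The files are independent, so these mutual informations sum to at most $H(Z_{\mathcal V_j})\le|\mathcal V_j|MB$ over the $N-j+1$ choices of $F_j$. This gives (9). ∎
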